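# Lax Pairs, Symmetries and Conservation Laws of the Optical Cascading Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** All local matrix Lax pairs of the equations of $\chi^{(2)}:\chi^{(2)}$ cascading are determined, for every value of the dispersion, mismatch and walk-off coefficients. The matrices may have any size, may depend on derivatives of any order, and may contain the coordinates explicitly. Every such pair is locally gauge equivalent to a combination of the classical conservation laws with constant commuting coefficients. The only conservation laws are power, momentum, the Hamiltonian and, in one special case, a Galilean law. All generalized symmetries are point symmetries. The nonintegrability previously inferred from the Painlevé test is thus proved, and it is extended to media without second harmonic dispersion.

## 1. Introduction

Quadratic optical media support solitary waves in which a fundamental field and its second harmonic trap each other [1]. It is natural to ask whether, for some values of the material constants, these waves are solitons of an integrable system. This does happen when dispersion is neglected in both fields [2].

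Lafortune, Winternitz and Menyuk [3] reduced the dispersive equations to ordinary differential equations and obtained families of elliptic travelling waves. They also found that the reduced equations fail the Painlevé test, and concluded that inverse scattering does not apply. Further explicit waves were given in [4,5], and a Painlevé analysis of second harmonic generation in a laser beam was made in [6].

The step from the Painlevé test to inverse scattering rests on the conjecture of Ablowitz, Ramani and Segur [7]. Moreover, the test in [3] requires the second harmonic to be dispersive. When it is not, the reduced equation found there is solved by elliptic functions and gives no obstruction.

A direct proof must exclude Lax pairs of all orders and sizes. The Wahlquist–Estabrook method [8] fixes the order in advance. The symmetry approach [9,10] addresses a different property, since a system can have a Lax pair with an essential parameter and no known hierarchy of symmetries [11]. The closest results known to us are those of Igonin and Manno, who treat all orders. They prove nonintegrability of certain scalar fifth order equations [12]. They also classify, up to nilpotent ideals, the Lax pairs of the nonlinear Schrödinger and Landau–Lifshitz systems [13]. We know of no such result for the cascading equations.

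Here we classify their Lax pairs completely, nilpotent parts included, with no restriction on the constants. We use the characteristic element of Marvan [14] (see also [15]), formal diagonalization [9], and resonance conditions of the kind used in [10,16].

Section 2 gives the equations and states the results. Section 3 determines all symmetries. In Section 4 we obtain the conservation laws and show that every Lax pair can be made triangular. Section 5 reduces triangular pairs to commuting ones, and Section 6 discusses the consequences.

## 2. The Cascading Equations and their Classical Conservation Laws

In the notation of [3] the equations are
$$
ia_{1t}-\tfrac r2a_{1xx}+a_1^*a_2=0,\qquad
ia_{2t}-\beta a_2-i\delta a_{2x}-\tfrac\alpha2a_{2xx}+a_1^2=0, \tag{2.1}
$$
with $r=\pm1$. Put $w=(u,\bar u,v,\bar v)=-2r(a_1,a_1^*,a_2,a_2^*)$, take $-irt/2$ as the new time, and regard the four fields as independent. We obtain the system $w_t=F$:
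$$
\begin{aligned}
u_t&=u_{xx}+\bar uv, & v_t&=\kappa v_{xx}+\nu v_x+\mu v+u^2,\\
\bar u_t&=-\bar u_{xx}-u\bar v, & \bar v_t&=-\kappa\bar v_{xx}+\nu\bar v_x-\mu\bar v-\bar u^2.
\end{aligned}\tag{2.2}
$$
Here $\kappa=r\alpha$, $\nu=2ir\delta$, $\mu=2r\beta$, but any complex values are allowed. By *conjugation* we mean exchanging barred and unbarred fields and reversing the signs of $t$ and $\nu$.

The substitution $w(x,t)=e^{(kx+k^2t)\Sigma}\tilde w(x+2kt,t)$, with $\Sigma=\mathrm{diag}(1,-1,2,-2)$, replaces $\nu$ by $\nu+2k(2\kappa-1)$ and $\mu$ by $\mu+2k\nu+2k^2(2\kappa-1)$. We therefore assume, without loss of generality,
$$
\nu=0\quad\text{unless}\quad\kappa=\tfrac12. \tag{2.3}
$$

A *function* is a holomorphic function of $x,t$ and finitely many derivatives $w^a_k=\partial_x^kw^a$, on a connected open set. The total derivatives on solutions are $D=D_x$ and $D_t$, and $df=D_xf\,dx+D_tf\,dt$. All statements are local: we may pass finitely many times to a smaller nonempty open set.

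The linearization of $F$ is $\mathcal F=\Lambda D^2+MD+N_0+N(w)$, where
$$
\Lambda=\mathrm{diag}(1,-1,\kappa,-\kappa),\quad M=\mathrm{diag}(0,0,\nu,\nu),\quad N_0=\mathrm{diag}(0,0,\mu,-\mu),
$$
$$
N(w)=\begin{pmatrix}0&v&\bar u&0\\-\bar v&0&0&-u\\2u&0&0&0\\0&-2\bar u&0&0\end{pmatrix},\qquad N(y)z=N(z)y .
$$
A *symmetry* is a vector function $\varphi$ with $\mathcal S\varphi:=D_t\varphi-\mathcal F\varphi=0$. A *conservation law* is a closed form $\rho\,dx+\sigma\,dt$, so that $D_t\rho=D_x\sigma$.

Let $E$ be the variational derivative, and put $J(\psi_1,\psi_2,\psi_3,\psi_4)=(\psi_2,-\psi_1,2\psi_4,-2\psi_3)$. Then $F=JE(H)$ with
$$
H=-u_x\bar u_x-\tfrac\kappa2v_x\bar v_x+\tfrac\nu2\bar vv_x+\tfrac\mu2v\bar v+\tfrac12(\bar u^2v+u^2\bar v).
$$
The classical conservation laws $\omega_j=\rho_jdx+\sigma_jdt$ are
$$
\begin{aligned}
\rho_1&=u\bar u+v\bar v, &\sigma_1&=\bar uu_x-u\bar u_x+\kappa(\bar vv_x-v\bar v_x)+\nu v\bar v,\\
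\rho_2&=\tfrac12(\bar uu_x-u\bar u_x)+\tfrac14(\bar vv_x-v\bar v_x), &\sigma_2&=\tfrac12(\bar uu_t-u\bar u_t)+\tfrac14(\bar vv_t-v\bar v_t)-H+w_x\!\cdot\!\partial H/\partial w_x,\\
\rho_3&=H, &\sigma_3&=w_t\cdot\partial H/\partial w_x .
\end{aligned}\tag{2.4}
$$
The symmetries $JE(\rho_j)$ are $W=\Sigma w$, $w_x$ and $F$. If $\kappa=\frac12$ and $\nu=0$, there is also the law $\omega_4=x\omega_1+2t\omega_2$. We put $m=4$ in that case and $m=3$ otherwise.

A *Lax pair* (zero-curvature representation) is a form $\theta=A\,dx+B\,dt$, with $A,B$ square matrices of functions, such that
$$
d\theta=\theta\wedge\theta,\qquad\text{i.e.}\qquad D_tA-D_xB+[A,B]=0. \tag{2.5}
$$
This is the compatibility condition of $d\Psi=\theta\Psi$. A gauge transformation replaces $\theta$ by $G^{-1}\theta G-G^{-1}dG$, where $G$ is an invertible matrix of functions.

**Theorem 1.** *The symmetries of (2.2), (2.3) are spanned by $W$, $w_x$, $F$, together with $xW+2tw_x$ if $\kappa=\frac12$, $\nu=0$, and $2tF+xw_x+2w$ if $\mu=\nu=0$. Up to exact forms, the conservation laws are spanned by $\omega_1,\dots,\omega_m$.*

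**Theorem 2.** *Every Lax pair is locally gauge equivalent to*
$$
\theta=X_1\omega_1+\dots+X_m\omega_m, \tag{2.6}
$$
*where the $X_j$ are constant commuting matrices. They are unique up to simultaneous conjugation, and every commuting family occurs.*

## 3. Analysis of the Symmetry Equation

### 3.1 Total derivatives

A *polynomial* is a function that is polynomial in the $w^a_k$, with coefficients depending on $x,t$. We give $w^a_k$ the weight $k+2$ and the coefficients the weight zero.

If $D_xf$ is a polynomial, so is $f$. Indeed, if $f$ has order $n$, then $\partial f/\partial w^a_n=\partial(D_xf)/\partial w^a_{n+1}$ is a polynomial, and subtracting a polynomial from $f$ lowers its order. Similarly, $D_xf=0$ implies $f=f(t)$. For $\kappa=0$ we need the analogous facts for $D_t$.

**Lemma 1.** *Let $\kappa=0$ and let $c$ be a constant. If $(D_t-c)f$ is a polynomial, so is $f$. If $(D_t-c)f=0$, then $f$ depends only on $x,t$.*

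*Proof.* Let $\equiv$ denote equality modulo polynomials for the first assertion, and equality for the second. Put $y_k=\partial f/\partial u_k$ and $z_k=\partial f/\partial v_k$, define $\bar y_k,\bar z_k$ likewise, and set $y_{-1}=y_{-2}=0$. Differentiating $(D_t-c)f$ with respect to $u_k$ and $v_k$, $k\ge0$, gives
$$
y_{k-2}\equiv-(D_t-c)y_k+\sum_{j\ge k}\binom jk(\bar v_{j-k}\bar y_j-2u_{j-k}z_j), \tag{3.1}
$$
$$
(D_t-c+\mu)z_k\equiv-\sum_{j\ge k}\binom jk\bar u_{j-k}y_j, \tag{3.2}
$$
and the conjugate relations. If all $z_j,\bar z_j\equiv0$, then (3.1) gives $y_k,\bar y_k\equiv0$ by descent, and we are done.

Otherwise let $l$ be the largest index with $z_l\not\equiv0$ or $\bar z_l\not\equiv0$. By (3.1), $y_k,\bar y_k\equiv0$ for $k>l-2$. Subtracting a polynomial if necessary, we may assume that $f$ is independent of $u_k,\bar u_k$ for $k>l-2$.

Descending with (3.1), and using (3.2) to remove $D_tz_j$ and $D_t\bar z_j$, we obtain for $k\ge-2$
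$$
y_k\equiv\sum_{j\le l}(p_{kj}z_j+q_{kj}\bar z_j). \tag{3.3}
$$
Here $p_{kj},q_{kj}$ are polynomials of weight at most $j-k$ without constant terms. Linear terms arise only from $-2u_{j-k}z_j$ and its images under $D_t-c$, so $q_{kj}$ has none. The coefficient $e_k$ of $u_{l-k-2}$ in $p_{kl}$ satisfies $e_{k-2}=-e_k-2\binom lk$, with $e_k=0$ for $k>l-2$. Hence
$$
e_{-2}=-2\,\mathrm{Re}(1+i)^l,\qquad e_{-1}=-2\,\mathrm{Im}(1+i)^l .
$$
Choose $k\in\{-1,-2\}$ with $e_k\ne0$ and differentiate (3.3) with respect to $u_{l-k-2}$. The $z_j,\bar z_j$ do not contain this variable. By the weight bound it occurs only in the term $e_ku_{l-k-2}z_l$. Thus $z_l\equiv0$, and by conjugation $\bar z_l\equiv0$. This is a contradiction. ∎

### 3.2 Symmetries are polynomials

Suppose $\mathcal S\varphi=g$, where $g$ is a polynomial. The linearization $L=\sum_kL_kD^k$ of $\varphi$ satisfies
$$
D_t(L)+L\mathcal F-\mathcal FL=Z, \tag{3.4}
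$$
where $Z=\sum Z_kD^k$ is $N(\varphi)$ plus the linearization of $g$.

Consider the entry $(a,b)$ of (3.4), and fix $k\ge0$. By (2.3), $\Lambda_a=\Lambda_b$ implies $M_a=M_b$. The coefficients of $D^{k+2}$, $D^{k+1}$ and $D^k$ give, respectively,
$$
\begin{aligned}
(\Lambda_b-\Lambda_a)L^{ab}_k&=Z^{ab}_{k+2}+\cdots&&\text{if }\Lambda_a\ne\Lambda_b,\\
-2\Lambda_aD_xL^{ab}_k&=Z^{ab}_{k+1}+\cdots&&\text{if }\Lambda_a=\Lambda_b\ne0,\\
(D_t+N_0^{bb}-N_0^{aa})L^{ab}_k&=Z^{ab}_k+\cdots&&\text{if }\Lambda_a=\Lambda_b=0.
\end{aligned}\tag{3.5}
$$
The omitted terms are linear, with polynomial coefficients, in the $L_j$ with $j>k$ and their total derivatives. In the third line they also contain entries of $L_k$ covered by the first line.

The matrix $N(\varphi)$ does not enter (3.5), since $N^{ab}=0$ for $a,b\in\{3,4\}$. By Section 3.1 and descent on $k$, all $L_k$ are polynomials. Thus **$\varphi$ is a polynomial whenever $\mathcal S\varphi$ is.**

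### 3.3 Homogeneous symmetries

In this subsection $\mu=\nu=0$, and $\varphi\neq0$ is a symmetry with constant coefficients, homogeneous of weight $n+2$, $n\ge0$. We show that $n\le2$ and that $\varphi$ is a multiple of $W$, $w_x$ or $F$.

By (3.5) and Section 3.1, the leading coefficient of $L$ is a constant matrix $\Gamma\ne0$ commuting with $\Lambda$. By homogeneity, $\varphi=\Gamma w_n+{}$nonlinear terms.

Substitute $w=\epsilon_1\mathbf e_ae^{k_1x}+\epsilon_2\mathbf e_be^{k_2x}$ into $\mathcal S\varphi=0$ and extract the coefficient of $\epsilon_1\epsilon_2$. In component $c$, the quadratic part of $\varphi$ drops out when $\Lambda_ak_1^2+\Lambda_bk_2^2=\Lambda_c(k_1+k_2)^2$. For such $k_1,k_2$ we get
$$
\big[k_2^nN(\mathbf e_a)\Gamma\mathbf e_b+k_1^nN(\mathbf e_b)\Gamma\mathbf e_a-(k_1+k_2)^n\Gamma N(\mathbf e_a)\mathbf e_b\big]^c=0. \tag{3.6}
$$
Off-diagonal entries of $\Gamma$ can occur only for $\kappa=0,\pm1$. They are excluded by the following instances of (3.6), read in order, and their conjugates.

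| $\kappa$ | $(a,b,c)$ | $(k_1,k_2)$ | consequence |
|---|---|---|---|
| $0$ | $(1,1,4)$ | $(i,1)$ | $\Gamma^{43}=0$ |
| $1$ | $(1,1,1)$ | $(0,1)$ | $\Gamma^{13}=0$ |
| $1$ | $(2,3,3)$ | $(0,1)$ | $\Gamma^{31}=0$ |
| $-1$ | $(4,4,2)$ | $(e^{2\pi i/3},1)$ | $\Gamma^{14}=0$ |
| $-1$ | $(1,4,3)$ | $(e^{2\pi i/3},1)$ | $\Gamma^{32}=0$ |

So $\Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_4)$. Let $k_1^2+k_2^2=\kappa(k_1+k_2)^2$ with $k_2\ne0$; then $k_1+k_2\neq0$. Apply (3.6) to $(1,1,3)$ at $(k_1,k_2)$ and to $(2,3,1)$ at $(-k_2,k_1+k_2)$. We find
$$
\gamma_3(k_1+k_2)^n=\gamma_1(k_1^n+k_2^n),\qquad\gamma_2=-(-1)^n\gamma_1, \tag{3.7}
$$
and conjugation gives $\gamma_4$ in terms of $\gamma_2$. Hence $\gamma_1\ne0$, and in each weight there is at most one symmetry up to a factor. This settles $n=0,1,2$.

Now let $n\ge3$. Write $\parallel$ for the part of a matrix that commutes with $\Lambda$, and $\perp$ for the remaining entries. We seek a formal series $T=I+X$, with $X=X_\perp=X_2D^{-2}+X_3D^{-3}+\cdots$, such that $T(D_t-\mathcal F)T^{-1}=D_t-\Phi$ and $\Phi=\Phi_\parallel$. This means
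$$
\Phi=\Lambda D^2+N_\parallel+(XN)_\parallel,\qquad \Phi X-X\Lambda D^2=N_\perp+(XN)_\perp+D_t(X).
$$
The second equation determines the $X_j$ recursively as homogeneous polynomials, starting with $X_2^{ab}=N^{ab}/(\Lambda_a-\Lambda_b)$. Thus $\Phi=\Lambda D^2+N_\parallel+\Phi_2D^{-2}+\cdots$ with $\Phi_2=(X_2N)_\parallel$.

The series $\tilde L=(TLT^{-1})_\parallel=\Gamma D^n+l_2D^{n-2}+l_3D^{n-3}+\cdots$ has coefficients $l_j$ of weight $j$. By (3.4),
$$
D_t(\tilde L)=[\Phi,\tilde L]+N(\varphi)_\parallel+O(D^{-2}). \tag{3.8}
$$

**1. The case $\kappa=1$.** On the block $(u,v)$ we have $\Gamma=\gamma_1I$ by (3.7), and $N_\parallel=\begin{pmatrix}0&\bar u\\2u&0\end{pmatrix}$. Order $n-1$ of (3.8) gives $l_2=\frac n2\gamma_1N_\parallel$. Order $n-2\ge1$ then says that $D_tl_2$ is a total $x$-derivative. This is false for $D_tu=u_{xx}+\bar uv$.

**2. The case $\kappa\ne1$.** Now $N_\parallel=0$, so (3.8) has no error term at orders $\ge-1$. Take a block on which $\Lambda=\lambda\ne0$. Orders $n-1$ and $n-2$ give $l_2=0$ and $2\lambda D_xl_3=[\Gamma,\Phi_2]$.

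The block containing $u$ is scalar unless $\kappa=-1$. In that case $\Phi_2^{14}=-uv/2$ is not a total derivative, which forces $\gamma_4=\gamma_1$. So on this block, and on any scalar block, $\Gamma=\gamma I$ and $l_3=0$.

Order $n-3$ gives $l_4=n\gamma\Phi_2/2\lambda$. Order $n-4\ge-1$ then says that $\gamma D_t\Phi_2$ is a total $x$-derivative. We have
$$
\Phi_2^{11}=\frac{2u\bar u}{1-\kappa}-\frac{v\bar v}2,\qquad\Phi_2^{33}=\frac{2u\bar u}{\kappa-1},
$$
and $D_t(c_1u\bar u+c_2v\bar v)=(c_1-c_2)(\bar u^2v-u^2\bar v)$ modulo total derivatives. The first entry therefore gives $\gamma_1=0$ unless $\kappa=5$. For $\kappa=5$ the second gives $\gamma_3=0$, and (3.7) at $(k_1,k_2)=(2,-1)$ again gives $\gamma_1=0$.

Both cases are contradictory, so $n\le2$.

### 3.4 General symmetries

Return to arbitrary $\mu,\nu$. The operator $\mathcal S$ raises weight by at most two. Terms containing $\mu$, $\nu$ or derivatives of the coefficients raise it by less. Hence, at each fixed $(x,t)$, the part of highest positive weight of a symmetry is a symmetry of the kind found in Section 3.3.

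It follows that $\varphi=\tau F+{}$terms of weight $\le3$, and (3.5) gives $\tau=\tau(t)$. Since $\mathcal S(\tau F)=\dot\tau F$ has weight at most 4, the same argument gives
$$
\varphi=\tau F+\xi w_x+\Gamma w+g,
$$
where the scalar $\xi$, the matrix $\Gamma$ and the vector $g$ depend on $x,t$.

The terms of weight 4 in $\mathcal S\varphi=0$ give $2\xi_x=\dot\tau$ and show that $(\Gamma-\dot\tau I)w$ is a homogeneous symmetry at each $(x,t)$. So $\Gamma=\dot\tau I+\eta(x,t)\Sigma$. The coefficients of $w_x$ and $w$ are then
$$
\xi_tI+\tfrac12\dot\tau M=2\eta_x\Lambda\Sigma,\qquad
\ddot\tau I+\dot\tau N_0+(\eta_tI-\eta_{xx}\Lambda-\eta_xM)\Sigma=N(g).
$$
The off-diagonal entries give $g=0$. The first two diagonal entries give $\xi_t=2\eta_x$, $\eta_t=0$ and $\eta_{xx}=\ddot\tau$. Also $4\eta_{xx}=2\xi_{xt}=\ddot\tau$, so $\ddot\tau=0$. Thus
$$
\tau=\tau_0+2ct,\qquad\xi=\xi_0+cx+2kt,\qquad\eta=\eta_0+kx .
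$$
The remaining entries give $2(2\kappa-1)k=\nu c$ and $\nu k=\mu c$. In view of (2.3), this is the list of symmetries in Theorem 1.

## 4. Analysis of the Zero-Curvature Equation

### 4.1 The characteristic

Let $A,B$ take values in a matrix Lie algebra $\mathfrak g$. The operators $\nabla_x=D_x-\mathrm{ad}\,A$ and $\nabla_t=D_t-\mathrm{ad}\,B$ commute by (2.5). A prime will denote $\nabla_x$.

Introduce a variation $h$ with $D_th=\mathcal Fh$, and put $\Delta f=\sum(\partial f/\partial w^a_k)D^kh^a$. Then $\Delta$ commutes with $D_x$ and $D_t$. We use one elementary fact repeatedly:

$(\ast)$ *If $Y$ is linear in $h$ and its derivatives, and $Y'$ contains no derivatives of $h$, then $Y=0$.*

To see this, look at the highest derivative of $h$ in $Y$.

Integration by parts gives a unique decomposition
$$
\Delta A=C\cdot h+\Theta',\qquad C=(C_1,C_2,C_3,C_4)=(P,Q,R,S).
$$
The $\mathfrak g$-valued vector $C$ is Marvan's characteristic element [14].

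Applying $\Delta$ to (2.5) gives $\nabla_t(C\cdot h)=K'$, where $K=\Delta B-\nabla_t\Theta$. Integrating by parts and using $(\ast)$, we find
$$
K=\sum_b\big[\Lambda_b(C_bh^b_x-C_b'h^b)+M_bC_bh^b\big], \tag{4.1}
$$
$$
\begin{aligned}
\nabla_tP&=-P''+\bar vQ-2uR, &\nabla_tR&=-\kappa R''+\nu R'-\mu R-\bar uP,\\
\nabla_tQ&=Q''-vP+2\bar uS, &\nabla_tS&=\kappa S''+\nu S'+\mu S+uQ.
\end{aligned}\tag{4.2}
$$
Equations (4.2) say that $\varphi=JC=(Q,-P,2S,-2R)$ satisfies the symmetry equation with $\nabla_x,\nabla_t$ in place of $D_x,D_t$.

The covariant variation $\hat\Delta=\Delta-\mathrm{ad}\,\Theta$ satisfies
$$
\hat\Delta(Y')=(\hat\Delta Y)'-[C\cdot h,Y],\qquad\hat\Delta\nabla_tY=\nabla_t\hat\Delta Y-[K,Y]. \tag{4.3}
$$
Together with $(\ast)$, this gives the following rule:
$$
\text{if }\ Y'=Y_0+\sum_{b=1}^4w^bY_b\ \text{ and }\ \hat\Delta Y_0=\dots=\hat\Delta Y_4=0,\quad\text{then}\quad[Y,C_b]=Y_b . \tag{4.4}
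$$

**Lemma 2.** *If $C=0$, then $\theta$ is gauge equivalent to zero.*

*Proof.* By (4.1), $K=0$, so $\Delta A=\Theta'$ and $\Delta B=\nabla_t\Theta$. Take two independent variations. From $\Delta_1\Delta_2A=\Delta_2\Delta_1A$ we get
$$
(\Delta_1\Theta_2-\Delta_2\Theta_1-[\Theta_1,\Theta_2])'=0 .
$$
By $(\ast)$ the expression in parentheses vanishes. The Frobenius theorem now gives an invertible $G$ with $\Delta G=\Theta G$. After the gauge transformation by $G$ we have $\Delta A=\Delta B=0$. So $\theta$ is a flat connection in $x,t$ alone, and it is locally trivial. ∎

### 4.2 Conservation laws

A conservation law is a $1\times1$ Lax pair with $C=E(\rho)$. By (4.2), $JE(\rho)$ is one of the symmetries found in Section 3.

All of these come from $\omega_1,\dots,\omega_m$, except the dilation. The dilation cannot contribute, because the linearization of $E(\rho)$ is self-adjoint and that of $J^{-1}(xw_x+2w)$ is not. Subtracting a combination of the $\omega_j$ therefore makes $C=0$. By Lemma 2 the remainder is exact. Theorem 1 is proved.

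### 4.3 Covariantly constant matrices

**Proposition.** *If $C\ne0$, there is a nonzero $\mathfrak g$-valued function $T$ with $\nabla_xT=\nabla_tT=0$.*

*Proof.* Assume that no such $T$ exists on any open subset. We first claim that, for $\mathfrak g$-valued $Y$,
$$
Y'=0\ \Rightarrow\ Y=0;\qquad\text{and, if }\kappa=0,\quad(\nabla_t-c)Y=0\ \Rightarrow\ Y=0. \tag{4.5}
$$
Suppose $Y'=0$ has nonzero solutions. Choose a maximal family $Y_i$ of solutions that are linearly independent over meromorphic functions. Each $\nabla_tY_i$ is again a solution, so $\nabla_tY_i=\sum g_{ij}Y_j$. Differentiation gives $D_xg_{ij}=0$, that is, $g_{ij}=g_{ij}(t)$. Solving a linear system of ordinary differential equations in $t$ produces a nonzero $T=\sum c_i(t)Y_i$, contrary to the assumption. For the second implication, multiply $Y$ by $e^{-ct}$, exchange the roles of $x$ and $t$, and use Lemma 1.

Now write $\hat\Delta\varphi=Lh$, and apply $\hat\Delta$ to the equation for $\varphi=JC$. By (4.3) we obtain (3.4), with covariant derivatives acting on the coefficients of $L$, and with $Z=Z_1D+Z_0$, where
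$$
\begin{aligned}
Z_1^{ab}&=(\Lambda_b-\Lambda_a)[C_b,\varphi^a],\\
Z_0^{ab}&=N(\varphi)^{ab}-(\Lambda_a+\Lambda_b)[C_b',\varphi^a]-2\Lambda_a[C_b,(\varphi^a)']+(M_b-M_a)[C_b,\varphi^a].
\end{aligned}
$$
Observe that $Z$ has order at most one, whatever the order of the Lax pair. Moreover $Z_1^{ab}=0$ if $\Lambda_a=\Lambda_b$, and $Z_0^{ab}=0$ if $\Lambda_a=\Lambda_b=0$. So $Z$ does not enter (3.5).

By (3.5) and (4.5), the leading coefficient of $L$ vanishes. Hence $L=0$, which means $\hat\Delta C=0$, and then $Z=0$. Explicitly,
$$
\begin{aligned}
&[C_b,\varphi^a]=0,\quad(\Lambda_b-\Lambda_a)[C_b',\varphi^a]=N(\varphi)^{ab}&&\text{if }\Lambda_a\ne\Lambda_b,\\
&2\Lambda_a[C_b,\varphi^a]'=N(\varphi)^{ab}&&\text{if }\Lambda_a=\Lambda_b.
\end{aligned}\tag{4.6}
$$
Using (4.5) wherever a bracket has zero derivative, we get for all $\kappa$
$$
[P,Q]=[P,R]=[Q,S]=0,\qquad\kappa[R,S]=0,\qquad[P,P']=R,\qquad[Q,Q']=S. \tag{4.7}
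$$
For $\kappa\ne1$ we also have
$$
[R,Q]=[S,P]=0,\qquad(1-\kappa)[R',Q]=P,\qquad(1-\kappa)[S',P]=Q. \tag{4.8}
$$
We show that these relations force $C=0$.

**1. The case $\kappa\ne1,5$.** By (4.2), $0=\nabla_t[P,Q]=-2[P',Q]'$, so $[P',Q]=0$. Put $Y=[P'',Q]=-[P',Q']$, so that $2Y'=[P''',Q]-[P',Q'']$. The equation $\nabla_t[P',Q]=0$ becomes
$$
2Y'=vR-\bar vS-\frac2{1-\kappa}(uP-\bar uQ).
$$
By (4.4),
$$
[Y,P]=-\frac P{1-\kappa},\quad[Y,Q]=\frac Q{1-\kappa},\quad[Y,R]=\frac R2,\quad[Y,S]=-\frac S2 .
$$
Since $[Y',P]=0$, we also have $[Y,P']=-P'/(1-\kappa)$. Then $R=[P,P']$ gives $[Y,R]=-2R/(1-\kappa)$. As $\kappa\ne5$, it follows that $R=0$. Now (4.8) gives $P=0$, so $Y=0$ and $Q=S=0$.

**2. The case $\kappa=5$.** In the same way, $0=\nabla_t[R,S]=-2\kappa[R',S]'$, so $[R',S]=0$. With $Y=[R'',S]$, the equation $\nabla_t[R',S]=0$ becomes
$$
Y'=c\,(uP-\bar uQ),\qquad c=\frac1{2\kappa(1-\kappa)} .
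$$
By (4.4), $[Y,P]=cP$, $[Y,Q]=-cQ$ and $[Y,R]=0$. But $R=[P,P']$ gives $[Y,R]=2cR$. Thus $R=0$ and $Y=0$, and then $P=Q=S=0$.

**3. The case $\kappa=1$.** Put $U=[R,Q]$. Equation (4.6) gives
$$
2U'=-P,\qquad2[S,P]'=-Q .
$$
By (4.4), $U$ commutes with $P,Q,R,S$. By (4.2) and (4.7), $\nabla_tU=V'-\mu U$ with $V=[R,Q']-[R',Q]$. Applying $\nabla_t$ to $2U'=-P$, we find that $Y=2V'-P'$ satisfies
$$
Y'=2uR-\bar vQ-\mu P .
$$
By (4.4), $[Y,P]=2R$ and $[Y,Q]=[Y,R]=0$. Hence $[Y,U]=0$, and
$$
0=[Y,U]'=[Y',U]-\tfrac12[Y,P]=-R .
$$
So $U=0$, and then $P$, $Q$ and $S$ vanish in turn.

In all cases $C=0$, contrary to the hypothesis. ∎

### 4.4 Triangular form

Let $\theta$ have size at least two. Its scalar part is closed, so its traceless part is again a Lax pair. If the latter has $C=0$, Lemma 2 makes $\theta$ scalar.

Otherwise the Proposition gives a nonzero traceless $T$ with $dT=[\theta,T]$. The traces of the powers of $T$ are constant, so its eigenvalues are constant. An eigenspace of $T$ is a proper nonzero subspace invariant under $D_x-A$ and $D_t-B$. In a basis adapted to it, $\theta$ is block triangular.

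By induction on the size, **every Lax pair is gauge equivalent to an upper triangular one.**

## 5. Reduction to Commuting Matrices

Let $\mathcal H$ be the space of constant linear combinations of $\omega_1,\dots,\omega_m$.

### 5.1 Two obstructions

**Lemma 3.** *If $0\ne\chi\in\mathcal H$ and $d\eta=\chi\wedge\eta$, then $\eta=dg-\chi g$ for some function $g$.*

*Proof.* The form $\begin{pmatrix}\chi&\eta\\0&0\end{pmatrix}$ is a Lax pair with values in the algebra of matrices with zero second row, and $C\neq0$. The Proposition gives $T=\begin{pmatrix}a&e\\0&0\end{pmatrix}\ne0$ with $da=0$ and $de=\chi e-a\eta$. If $a=0$, then $\chi=d\log e$ is exact, which is impossible. So $g=-e/a$ has the required property. ∎

**Lemma 4.** *If $\sum_{i<j}c_{ij}\,\omega_i\wedge\omega_j$ is exact, with constant $c_{ij}$, then all $c_{ij}=0$.*

*Proof.* Put $f_{ij}=\rho_i\sigma_j-\rho_j\sigma_i$. Since $\omega_4=x\omega_1+2t\omega_2$, the hypothesis says that
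$$
f=(c_{12}+2tc_{14}-xc_{24})f_{12}+(c_{13}-xc_{34})f_{13}+(c_{23}-2tc_{34})f_{23}
$$
equals $D_tA-D_xB$ for some functions $A,B$. Here $c_{i4}=0$ if $m=3$.

The highest parts $f^0_{12},f^0_{13},f^0_{23}$ are obtained by setting $\mu=\nu=0$, and have the distinct weights $10,11,12$. We evaluate them on the following solution of (2.2) with $\mu=\nu=0$:
$$
w=(pe^{\vartheta},pe^{-\vartheta},qe^{2\vartheta},qe^{-2\vartheta}),\qquad\vartheta=x+\Omega t,\quad q=\Omega-1,\quad p^2=2(\Omega-2\kappa)q. \tag{5.1}
$$
Put $n_1=p^2+q^2$ and $n_2=p^2+2\kappa q^2=2q[(1+\kappa)\Omega-3\kappa]$. Then $H=n_2+p^2q$, and the pairs $(\rho_j,\sigma_j)$ are
$$
(n_1,\,2n_2),\qquad(n_1,\,\Omega n_1+2n_2-H),\qquad(H,\,2\Omega n_2).
$$
Since $\Omega n_1-H=\frac12p^2q$, we find
$$
(f^0_{12},f^0_{13},f^0_{23})=\tfrac12p^2q\,\big(n_1,\;2n_2,\;n_2-p^2q\big). \tag{5.2}
$$
For every $\kappa$ these three constants are nonzero for generic $\Omega$. On the other hand, a polynomial with constant coefficients becomes a Laurent polynomial in $e^\vartheta$ on (5.1), and its total derivatives have no constant term. Therefore, for the system with $\mu=\nu=0$,
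$$
f^0_{ij}\ne D_tA_0-D_xB_0\quad\text{for all polynomials }A_0,B_0\text{ with constant coefficients}. \tag{5.3}
$$

Suppose that some $c_{ij}\ne0$. At a generic $(x,t)$, the highest part $f^0$ of $f$ is a nonzero multiple of one of the $f^0_{ij}$. By (5.3), $E(f^0)\ne0$, so $E(f)$ has weight at least 8.

The vector $\varphi=JE(A)$ satisfies $\mathcal S\varphi=JE(f)$. By Section 3.2 it is a polynomial, and its weight is at least 6. By Section 3.3 its highest part $\varphi^0$ is not a symmetry. Hence, with $(x,t)$ frozen and $\mu=\nu=0$,
$$
\mathcal S\varphi^0=JE(f^0).
$$
The linearization of $J^{-1}\varphi$ is self-adjoint, and so is that of its highest part. The homotopy formula [17] gives $\varphi^0=JE(A_0)$ with $A_0$ a homogeneous polynomial. Then $E(D_tA_0-f^0)=0$, so $D_tA_0-f^0=D_xB_0$ with $B_0$ a homogeneous polynomial. This contradicts (5.3). ∎

### 5.2 Proof of Theorem 2

By Section 4.4 we may take $\theta$ upper triangular. Its diagonal entries are closed. By Theorem 1, a diagonal gauge transformation makes them elements $\chi_p\in\mathcal H$.

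We arrange, by induction on $q-p$, that $\theta_{pq}\in\mathcal H$, and that $\theta_{pq}=0$ whenever $\chi_p\ne\chi_q$. Equation (2.5) reads
$$
d\theta_{pq}=(\chi_p-\chi_q)\wedge\theta_{pq}+\sum_{p<s<q}\theta_{ps}\wedge\theta_{sq}. \tag{5.4}
$$

If $\chi_p\ne\chi_q$, each product in the sum has a zero factor. Lemma 3 gives $\theta_{pq}=dg-(\chi_p-\chi_q)g$.

If $\chi_p=\chi_q$, the sum is an exact combination of the $\omega_i\wedge\omega_j$, so it vanishes by Lemma 4. Then $\theta_{pq}$ is closed, and Theorem 1 gives $\theta_{pq}-dg\in\mathcal H$ for some $g$.

In both cases apply the gauge matrix with unit diagonal and the single further entry $g$ in position $(p,q)$. It adds $(\chi_p-\chi_q)g-dg$ to $\theta_{pq}$, and otherwise changes only entries farther from the diagonal. This completes the induction.

We arrive at (2.6) with constant $X_j$. Equation (2.5) now reads $\sum_{i<j}[X_i,X_j]\,\omega_i\wedge\omega_j=0$. By Lemma 4 this holds exactly when the $X_j$ commute.

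For uniqueness, let $G$ transform one pair $\theta$ of the form (2.6) into another, $\tilde\theta$. Then $T=\begin{pmatrix}0&G\\0&0\end{pmatrix}$ is covariantly constant for $\theta\oplus\tilde\theta$. Write $\theta\oplus\tilde\theta=\sum_{j=1}^3Y_j\omega_j$, where the $Y_j$ absorb the factors $x$ and $2t$ of $\omega_4$. Its characteristic is $C=\sum_{j=1}^3Y_jE(\rho_j)$.

By (4.4), $T$ commutes with every $C_b$. The vectors $W,w_x,F$ are linearly independent over functions, so $T$ commutes with every $Y_j$. Hence $dT=0$. Thus $G$ is constant and conjugates one family $X_j$ into the other. ∎

## 6. Conclusion

The cascading equations (2.1) have no Lax pair that could support an inverse scattering transform, for any values of $r,\alpha,\beta,\delta$. Every local linear problem is solved by quadratures:
$$
\Psi=G\exp\Big(\sum_jX_j\int\omega_j\Big).
$$
If the pair contains a spectral parameter, Theorem 2 applies at each of its values. The parameter can then enter only through the gauge $G$ and the constant matrices $X_j$.

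Theorem 1 also completes the symmetry analysis of [3], which gave the generic point symmetries and the dilation for $\beta=\delta=0$. In the original constants, the Galilean symmetry and the fourth conservation law exist exactly when $2\alpha=r$ and $\delta=0$. A dilation, combined if necessary with a boost, exists exactly when
$$
2\alpha\ne r,\quad\beta(2\alpha-r)+\delta^2=0,\qquad\text{or}\qquad2\alpha=r,\quad\beta=\delta=0 .
$$

The values $\alpha=0,\pm r,5r$ needed separate arguments. At $\alpha=0,\pm r$ two dispersion coefficients of the linearized system coincide. At $\alpha=5r$ the density $\Phi_2^{11}$ happens to be proportional to the power. None of these cases is integrable. In particular, the three-parameter family of elliptic waves found in [3] for $\alpha=0$ does not come from a Lax pair of the full equations.

The classification concerns finite matrices that depend analytically on finitely many derivatives of the fields. It does not address infinite-dimensional or nonlocal linear problems, or the integrability of particular reductions to ordinary differential equations.

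## References

1. C. R. Menyuk, R. Schiek and L. Torner, J. Opt. Soc. Am. B **11**, 2434 (1994).
2. D. J. Kaup, Stud. Appl. Math. **59**, 25 (1978).
3. S. Lafortune, P. Winternitz and C. R. Menyuk, Phys. Rev. E **58**, 2518 (1998); arXiv:solv-int/9812013.
4. D. F. Parker, J. Opt. Soc. Am. B **15**, 1061 (1998); D. F. Parker and E. N. Tsoy, J. Eng. Math. **36**, 149 (1999).
5. N. A. Kostov, arXiv:nlin/0604013.
6. V. Cao Long, P. P. Goldstein and S. Vu Ngoc, Acta Phys. Pol. A **106**, no. 6 (2004).
7. M. J. Ablowitz, A. Ramani and H. Segur, J. Math. Phys. **21**, 715 (1980).
8. H. D. Wahlquist and F. B. Estabrook, J. Math. Phys. **16**, 1 (1975).
9. A. V. Mikhailov, A. B. Shabat and R. I. Yamilov, Russian Math. Surveys **42**, no. 4, 1 (1987).
10. A. V. Mikhailov, V. S. Novikov and J. P. Wang, arXiv:0712.1972 and arXiv:2606.25802.
11. S. Sakovich, Int. J. Math. Math. Sci. **2011**, 497828 (2011).
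12. S. Igonin and G. Manno, arXiv:1810.09280.
13. S. Igonin and G. Manno, arXiv:1703.07217.
14. M. Marvan, *On zero-curvature representations of partial differential equations*, in Differential Geometry and Its Applications (Opava, 1992), Silesian University, Opava (1993).
15. S. Yu. Sakovich, J. Phys. A **28**, 2861 (1995).
16. V. E. Zakharov and E. I. Schulman, Physica D **1**, 192 (1980).
17. P. J. Olver, *Applications of Lie Groups to Differential Equations*, Springer, New York (1986), Chapter 5.
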